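\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\def\epsilon{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[The number of centers of Hamiltonian vector fields]
{A short proof of the least upper bound on the number of centers of planar polynomial Hamiltonian vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He, Liu and Xiao determined the maximum number of centers of a planar polynomial Hamiltonian vector field whose components have degrees $n\ge m$ and which has $r$ pairs of infinite critical points. It is $[(n^2+1-r)/2]$ if $n=m$ and $[(nm+1)/2]$ if $n>m$. We give a short and self-contained proof of this theorem, including its sharpness. A small change of the Hamiltonian cannot lower the number of centers, so the upper bound reduces to B\'ezout's theorem and one winding number. No critical point at infinity has to be analyzed. For $n=m$, one family of lines and thin conics attains the bound for every $r$, and its centers are counted by Euler's formula.
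\end{abstract}

\maketitle

\section{Introduction}

The second part of Hilbert's 16th problem concerns the number and position of the limit cycles of planar polynomial vector fields. A standard way to produce limit cycles is to perturb a Hamiltonian vector field
$$
X=X_H=(-H_y,H_x),\qquad H\in\mathbb{R}[x,y],
$$
near the closed orbits around its centers. This leads to the question of how large the number $c(X)$ of centers can be. Let $n\ge m$ be the degrees of $H_y$ and $H_x$, and let $[\cdot]$ denote the integer part.

Cima, Gasull and Ma\~nosas \cite{CGM} proved the sharp bound $c(X)\le[(nm+1)/2]$ by combining index theory with B\'ezout's theorem. They have recently revisited the proofs in \cite{CGM26}. The bound announced in the abstract of that paper is in terms of the degrees alone. We have not seen its full text, and we claim no priority for the estimate in terms of the degrees. In the language of maxima, minima and saddles of $H$, closely related counts were made by Durfee, Kronenfeld, Munson, Roy and Westby \cite{DKMRW}, by Shustin \cite{Sh} and by Durfee \cite{Du}.

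He, Liu and Xiao \cite[Theorem 3.1]{HLX} took into account the number $2r$ of infinite critical points of $X$, and showed that for $n=m$ the least upper bound is $[(n^2+1-r)/2]$. Their proof treats separately the fields whose components have a common factor. For the other fields it compares the index of each finite and infinite critical point with an intersection number in $\mathbb{CP}^2$. Sharpness is obtained from two families of examples, through a lemma relating centers to saddles and a further index calculation at a degenerate point at infinity.

The purpose of this paper is to prove the same theorem without any of these steps. The proof rests on one remark: a bounded open set on whose boundary $H$ is constant contains a local extremum of $H$, and also of every nearby polynomial. We use it twice. Applied to the interiors of small closed orbits, it allows us to perturb $H$ \emph{before} counting. Degenerate points, curves of critical points and multiple real points at infinity then disappear together, and only the winding number of the leading terms remains to be found. Applied to the bounded regions cut out by the curve $H=0$, it produces the centers of the extremal examples, with no need to find saddles or to compute an index. The results of \cite{HLX} on configurations of centers are not considered here.

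The individual tools are known. The perturbation that we use for $n=m$ is what Durfee calls a Morsification, and the value $1-k$ of the winding number in Section~\ref{upper} appears in his work \cite[Sections 5 and 6]{Du}. Similar perturbations occur in \cite[Proposition 3.5]{HLX}, where they are applied after the bound has been proved. The examples in \cite{HLX} are also products of lines, ellipses and at most one parabola. Counting extrema by bounded regions is familiar for products of lines (see \cite{DKMRW}), and is used for cubic fields in \cite[Theorem 5.1]{HLX}. Our contribution is the reduction of the whole theorem to these tools, together with a choice of curves whose intersections can be read off directly.

Section 2 fixes the notation and states the textbook facts that we need. Section 3 contains the theorem and its proof.

\section{Preliminaries}

As in \cite{HLX}, let $\mathcal{Y}_{n,m}$ be the set of real polynomial vector fields $(f,g)$ with $\deg f=n\ge m=\deg g$. If $X_H\in\mathcal{Y}_{n,m}$, then $H$ has degree $n+1$. We write $h$ for its homogeneous part of degree $n+1$. When $n>m$ we have $h_x=0$, so $h=ay^{n+1}$ with $a\ne0$.

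The \emph{infinite critical points} of $X_H$, that is, the critical points on the equator of its Poincar\'e compactification, are the zeros of $xh_x+yh_y=(n+1)h$ on the unit circle. So there are exactly $2r$ of them if and only if $h$ has exactly $r$ real linear factors, up to proportionality. Thus $r=1$ if $n>m$. If $n=m$, then $0\le r\le n+1$, and $r=0$ is possible only for odd $n$. We call these values of $r$ \emph{admissible}.

A \emph{center} is a critical point with a punctured neighborhood filled by closed orbits. It has arbitrarily small neighborhoods bounded by closed orbits, and $H$ is constant on each orbit; see \cite{DLA}. A polynomial is \emph{Morse} if its Hessian determinant is nonzero at each of its real critical points. Where this determinant is positive the point is a local extremum and a center. Where it is negative the point is a saddle, which is neither.

We use the following four classical results; see \cite{Ful}, \cite{Mil} and \cite{Die}.

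\smallskip
{\bf B\'ezout's theorem.} {\it Two coprime polynomials of degrees at most $n$ and $m$ have at most $nm$ common zeros in the plane.}

For polynomials that are not coprime, the same bound holds for the common zeros with nonzero Jacobian determinant. Indeed, that determinant vanishes at the zeros of a common factor, so the greatest common divisor can be divided out.

\smallskip
{\bf Sard's theorem} (for the map $\nabla G$). {\it If $G$ is a polynomial, then $G-\alpha x-\beta y$ is Morse for almost all $(\alpha,\beta)\in\mathbb{R}^2$.}

\smallskip
{\bf Index formula.} {\it Suppose that a smooth map $\mathbb{R}^2\to\mathbb{R}^2=\mathbb{C}$ has no zero on a circle, and has nonzero Jacobian determinant at each zero inside it. Then its winding number along the circle is the sum of the signs of these determinants.}

\smallskip
{\bf Euler's formula.} {\it A finite plane graph with $V$ vertices, $E$ edges and $K$ connected components has $E-V+K$ bounded faces.}

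\section{The number of centers of polynomial Hamiltonian vector fields}

We now state the theorem of He, Liu and Xiao.

\begin{theorem}\label{main}
Suppose that $X=(-H_y,H_x)\in\mathcal{Y}_{n,m}$ has exactly $2r$ infinite critical points. Then
$$
c(X)\le C_{n,m}=
\begin{cases}
\left[\frac{n^2+1-r}{2}\right], & n=m,\\[4pt]
\left[\frac{nm+1}{2}\right], & n>m.
\end{cases}
$$
For all $n\ge m$ and every admissible $r$, equality holds for some such $X$.
\end{theorem}

If $m=0$, then $X$ has no finite critical point and $C_{n,m}=0$. From now on we assume $m\ge1$.

\subsection{The upper bound}\label{upper}

A \emph{cell} of $H$ is a nonempty bounded open set on whose boundary $H$ is constant. Closeness of polynomials refers to their coefficients, in the space of polynomials of degree at most $n+1$.

\begin{lemma}\label{cells}
If $H$ has $N$ pairwise disjoint cells, then $c(X_G)\ge N$ for every Morse polynomial $G$ sufficiently close to $H$.
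\end{lemma}

\begin{proof}
Let $D$ be one of the cells. The polynomial $H$ is not constant on $D$, so at some $p\in D$ it differs from its boundary value. Say $H(p)>\max_{\partial D}H$; the other sign is symmetric. The same strict inequality holds for $G$ close to $H$, and then the maximum of $G$ over $\overline D$ is attained in $D$. Since $G$ is Morse, this point is a center.
\end{proof}

\begin{lemma}\label{count}
Let $G$ be a Morse polynomial with $\deg G_x\le m$ and $\deg G_y\le n$. Let $u$ be the part of degree $m$ of $G_x$, and $v$ the part of degree $n$ of $G_y$. If $u+\ii v$ has no zero on the unit circle and has winding number $w$ along it, then
$$
2c(X_G)\le nm+w.
$$
\end{lemma}

\begin{proof}
Let $G$ have $c$ centers and $s$ saddles. By B\'ezout's theorem, $c+s\le nm$. By the index formula, $c-s$ is the winding number of $G_x+\ii G_y$ along a circle of large radius $R$. Multiplying the two components by positive constants does not change it, so $c-s$ is also the winding number of
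$$
z\longmapsto R^{-m}G_x(Rz)+\ii R^{-n}G_y(Rz),\qquad |z|=1.
$$
This map tends uniformly to $u+\ii v$ as $R\to\infty$. Hence $c-s=w$, and the lemma follows by adding the two relations.
\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{main}]
Take any $N$ centers of $X$. Small closed orbits around them bound $N$ disjoint cells of $H$. We shall find $G$ arbitrarily close to $H$, with $\deg G_x\le m$ and $\deg G_y\le n$, such that $u+\ii v$ has no zero on the unit circle and
$$
w\le 1-r\ \text{ if } n=m,\qquad w\le1\ \text{ if } n>m.
$$
This is enough. By Sard's theorem we can make $G$ Morse by adding a small linear form, which changes neither $u$ nor $v$. The two lemmas then give $2N\le 2c(X_G)\le nm+w$, so $N\le C_{n,m}$.

\textbf{Case 1.} $n=m$. Write $h=L_1\cdots L_kQ$, where the $L_j$ are real linear forms, possibly repeated, and the form $Q$ has no zero on the unit circle. Then $k\ge r$. Move the $L_j$ slightly so that no two are proportional, call the new product $\tilde h$, and put $G=H-h+\tilde h$. The function $\varphi(\theta)=\tilde h(\cos\theta,\sin\theta)$ has exactly $2k$ zeros in a period, all simple. Writing the gradient of $\tilde h$ in polar coordinates, we get on the unit circle
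$$
u+\ii v=\tilde h_x+\ii\tilde h_y=e^{\ii\theta}\big((n+1)\varphi(\theta)+\ii\varphi'(\theta)\big).
$$
The second factor never vanishes, and it meets the imaginary axis exactly at the zeros of $\varphi$. There the derivative of its real part has the same sign as its imaginary part, so all $2k$ crossings are clockwise. This factor therefore has winding number $-k$, and $w=1-k\le1-r$.

\textbf{Case 2.} $n>m$. Put $G=H+\epsilon x^{m+1}$, with $\epsilon$ small and chosen so that $u(1,0)\ne0$. On the unit circle, $v=(n+1)ay^n$ vanishes only at $(\pm1,0)$, where $u\neq0$. So $u+\ii v$ has no zero. On each of the semicircles $y\ge0$ and $y\le0$ it stays in a closed half-plane bounded by the real axis, so its argument changes by at most $\pi$. Hence $w\le1$.
\end{proof}

\subsection{Vector fields attaining the bound}

\begin{proof}[Proof of the second part of Theorem \ref{main}]
\textbf{Case I.} $n>m$. We use the well-known chessboard example (compare \cite{CGM,Gas}), given by
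$$
H_x=\prod_{i=1}^m(x-i),\qquad H_y=\prod_{j=1}^n(y-j).
$$
At the critical point $(i,j)$ the Hessian determinant has the sign of $(-1)^{(m-i)+(n-j)}$. It is positive at exactly $[(nm+1)/2]$ of these $nm$ points.

\textbf{Case II.} $n=m$. We start from lines in general position and replace some of them by thin conics. Choose $l\in\{r-1,r\}$ so that $M=(n+1+l)/2$ is an integer. Since $r$ is admissible, $0\le l\le r\le M$. Put
$$
\ell_j=y-jx+j^2,\qquad 1\le j\le M.
$$
For $i<j$ the lines $\ell_i=0$ and $\ell_j=0$ cross at $p_{ij}=(i+j,ij)$. These points are distinct and lie in the strip $0<x<2M$. For small $\epsilon>0$, let
$$
H=F_1\cdots F_M,\qquad
F_j=\begin{cases}
\ell_j, & 1\le j\le l\quad\text{(lines)},\\
\ell_j^2-\epsilon x, & l<j\le r\quad\text{(at most one parabola)},\\
\ell_j^2-\epsilon x(2M-x), & r<j\le M\quad\text{(ellipses)}.
\end{cases}
$$
Then $\deg H=2M-l=n+1$. The leading forms of the three kinds of factors are $y-jx$, $(y-jx)^2$ and $(y-jx)^2+\epsilon x^2$. So $h$ has exactly $r$ distinct real linear factors and contains both monomials $x^{n+1}$ and $y^{n+1}$. Thus $X_H\in\mathcal{Y}_{n,n}$ has exactly $2r$ infinite critical points.

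We claim that $H$ has $C_{n,n}$ disjoint cells. If $M=1$, then $n=1$ and $r\le1$. For $r=0$ the interior of the ellipse is the one cell required, and for $r=1$ none is required. So let $M\ge2$.

Write $d_j=\deg F_j$ and $\Gamma_j=\{F_j=0\}$. Over $0<x<2M$, the curve $\Gamma_j$ consists of $d_j$ disjoint graphs of continuous functions, which tend uniformly to $jx-j^2$ as $\epsilon\to0$. By the intermediate value theorem, each graph of $\Gamma_i$ meets each graph of $\Gamma_j$ near $p_{ij}$. This gives $d_id_j$ distinct points, and by B\'ezout's theorem $\Gamma_i\cap\Gamma_j$ has no others. As the $p_{ij}$ are distinct, no point lies on three curves. The total number of intersection points is therefore
$$
V=\sum_{i<j}d_id_j=\frac{(n+1)^2-l-2(n+1-l)}{2}=\frac{n^2-1+l}{2}.
$$

Take these points as the vertices of a plane graph, whose edges are the arcs of the $\Gamma_j$ between consecutive vertices. An ellipse carries as many edges as vertices, and each of the other $r$ curves carries one edge fewer. Every vertex lies on two curves, so $E=2V-r$. By Euler's formula, the number of bounded faces is at least
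$$
E-V+1=V-r+1=\frac{n^2+1-r-(r-l)}{2}=C_{n,n},
$$
where the last equality holds because the number is an integer and $r-l\in\{0,1\}$. Since $H$ vanishes on their boundaries, these faces are disjoint cells. This proves the claim.

Finally, add a small linear form to $H$ to make it Morse. This does not change $h$. The resulting vector field has at least $C_{n,n}$ centers by Lemma~\ref{cells}, and exactly $C_{n,n}$ by the first part of the theorem.
\end{proof}

{\bf Remark 3.1.} For $n=m$ the proof gives slightly more than Theorem~\ref{main}, namely
$$
c(X)\le\frac{n^2+1-k}{2},
$$
where $k$ is the number of real linear factors of $h$ counted \emph{with multiplicity}. The right-hand side is an integer, because $k\equiv n+1\pmod 2$. The examples with $l=r=k$ attain it.

\smallskip
{\bf Remark 3.2.} The change of the leading form in Case 1 cannot be omitted. The Morse polynomial $y^5+x^2y^3-y$ of \cite{DKMRW,Du} has $r=1$, two centers and no saddle, so the inequality $c-s\le1-r$ fails for it. The perturbation brings in new critical points from infinity. This does no harm, since B\'ezout's bound includes them and no center is lost.

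\end{document}
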